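\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand{\Const}{C_\sharp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Anisotropic BV spaces: a short proof]{Anosov diffeomorphisms and anisotropic BV spaces: a short proof of quasi-compactness}
\author{Claude}
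\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahsoun and Liverani attached to an Anosov diffeomorphism an anisotropic analogue of the space of functions of bounded variation. They proved that the transfer operator is quasi-compact on it and described the peripheral spectrum. We give a short proof of their theorem, for the same spaces and the same smoothness. The foliations that enter the norms are handled through commuting vector fields, so that their regularity follows from the chain rule.
\end{abstract}
\maketitle

\section{Introduction}
Blank, Keller and Liverani \cite{BKL} showed that the transfer operator of an Anosov map becomes quasi-compact on a suitable space of distributions. Many such spaces are now available, for smooth maps \cite{GL, BT, FRS} and for some maps with discontinuities \cite{DL, BG}; see \cite{Ba} for a survey. The space of Bahsoun and Liverani \cite{BL} stands out because it is exactly $BV$ when there is no stable direction. It has since been applied to globally coupled Anosov maps in \cite{BLS}, where the basic estimates are taken from \cite{BL}.

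The norms of \cite{BL} are easy to write down, but the proof of the spectral theorem is long. The purpose of this note is to give a short one. We keep the usual scheme, a Lasota--Yorke inequality followed by Hennion's argument \cite{He}, and simplify four steps.

\begin{enumerate}
\item The class of foliations must be preserved by the dynamics. In \cite{BL} the iterated foliation charts are constructed by the implicit function theorem, and the degrees of the terms in their derivatives are tracked. We use only the tangent planes. They obey an explicit formula, which gives a triangular system of inequalities.
\item We treat one iterate at a time, in an equivalent norm that depends on the iterate. Test vector fields are split after being pulled back, along a coordinate plane. No auxiliary unstable foliation is needed.
\item Compactness follows from the fundamental theorem of calculus. This replaces the heat equation, the holonomy estimate and Journ\'e's lemma \cite{J}.
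\item To find the physical measures we test the convergence to equilibrium on a single invariant function. This replaces the variance estimate and the Borel--Cantelli argument.
\end{enumerate}

Several ingredients are borrowed. The weighted norms, the smoothing along leaves, the use of the function $H$ to remove the tangential part of a vector field, and the idea of translating a foliation come from \cite{BL}; some have antecedents in \cite{GL}. An interpolation like the one in step (3) is used for a perturbation estimate in \cite{BLS}. Step (1) is a form of the fibre contraction argument of \cite{HP}. The description of the peripheral eigenvectors follows \cite{BKL, GL, DL}. Step (4) rests on Hopf's remark that Birkhoff averages are constant along stable leaves; in \cite{BKL} such functions are test functions by definition.

Section \ref{sec:space} recalls the spaces and states the result, Theorem \ref{thm:main}. Section \ref{sec:LY} proves the Lasota--Yorke inequality. Sections \ref{sec:ess} and \ref{sec:per} deal with the essential and the peripheral spectrum. Appendix \ref{app:fol} contains the chain rule computation, and Appendix \ref{app:att} matches the physical measures with the attractors. The transverse H\"older estimates in \cite[Appendix B]{BL} play no role in the theorem, and we do not discuss them.

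{\bf Notation.} The symbol $\Const$ stands for a constant, not always the same, determined by the map, the atlas and the family $\cW$ fixed in Section \ref{sec:fol}. Any further dependence is shown by subscripts, as in $C_n$. A maximum over the empty set is zero.

\section{The Banach space}\label{sec:space}

\subsection{The phase space}
Let $r\ge 3$ be an integer and $M$ a compact $\cC^r$ manifold of dimension $d$ with a Riemannian metric. Fix a finite atlas $(V_i,\phi_i)$, each chart extending to a neighbourhood of $\overline{V_i}$, and a subordinate $\cC^r$ partition of unity $\{\vartheta_i\}$. We identify $V_i$ with its image. The volume $\omega$ is $\sum_i\vartheta_i\,\phi_i^*dz$, which we rescale so that $\omega(M)=1$. Integrals are taken with respect to $\omega$ unless another measure is shown.

In the $i$-th chart $d\omega=\rho_i\,dz$ with $\rho_i\in\cC^{r-1}$. The divergence $\dv$ with respect to $\omega$ and the Euclidean divergence $\dv_0$ of the chart are related by
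\begin{equation}\label{eq:div0}
\dv v=\dv_0 v+v(\log\rho_i),
\end{equation}
where vector fields act on functions as derivations.

\subsection{The map and the cones}
Let $T\in\operatorname{Diff}^r(M)$ be Anosov, with stable and unstable dimensions $d_s$ and $d_u$. As in \cite{BL}, we are given a continuous field of closed cones with $DT^{-1}C(\xi)\subset\operatorname{int}C(T^{-1}\xi)\cup\{0\}$, and constants $\lambda>1$ and $\nu,c_0\in(0,1)$ such that
\begin{equation}\label{eq:anosov}
\begin{split}
\|D_\xi T^{-n}v\|&\ge c_0\nu^{-n}\|v\|\quad\text{for }v\in C(\xi),\\
\|D_\xi T^{n}v\|&\ge c_0\lambda^{n}\|v\|\quad\text{for }v\notin C(\xi).
\end{split}
\end{equation}
The charts have coordinates $z=(x,y)\in\bR^{d_u}\times\bR^{d_s}$ in which $C(\xi)\subset\{\|x\|\le\|y\|\}$. (Equality is assumed in \cite{BL}; we do not need it.) Vectors $(x,0)$ are called \emph{horizontal}. By compactness, the angle between $DT^{-1}C$ and the complement $C^c$ is bounded below, and so is the angle between $DT(C^c)$ and $C$.

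\subsection{Transfer operator}
Let $J_n\in\cC^{r-1}$ be the Jacobian of $T^n$ with respect to $\omega$. For $h\in\cC^1$ put $\cL h=(h/J_1)\circ T^{-1}$, so that $\int\vf\,\cL^nh=\int h\,\vf\circ T^n$.

Write $\cA_n\vf=\frac1n\sum_{k=0}^{n-1}\vf\circ T^k$. The \emph{basin} of a probability measure $\mu$ is the set of points where $\cA_n\vf\to\mu(\vf)$ for all $\vf\in\cC^0$. The measure is \emph{physical} if its basin has positive volume. The spaces $\cB^{0,q}$ and $\cB^{1,q}$ are recalled in Section \ref{sec:norms}. The following is \cite[Theorem 2.1]{BL}, in a slightly sharper form.

\begin{thm}\label{thm:main}
Let $q\in\{1,\dots,r-2\}$. Then $\cL$ extends to a bounded operator on $\cB^{0,q}$ and on $\cB^{1,q}$. On the latter space the following hold.
\begin{enumerate}
\item The spectral radius is $1$, and the essential spectral radius is at most $\sigma:=\max\{\lambda^{-1},\nu^q\}\le\max\{\lambda^{-1},\nu\}$. Thus $\cL$ is quasi-compact.
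\item The spectrum on the unit circle is a union of finitely many finite groups, and $1$ is an eigenvalue.
\item Let $\Pi_1$ be the spectral projection at $1$. Then $h_*=\Pi_11$ is an invariant probability measure with finitely many ergodic components $\mu_1,\dots,\mu_N$. They form a basis of the range of $\Pi_1$, and they are exactly the physical measures. Their basins $B_l$ cover $M$ up to a null set, and
\begin{equation}\label{eq:Pi}
\Pi_1h=\sum_{l=1}^N\Big(\int_{B_l}h\Big)\,\mu_l\qquad(h\in\cC^1).
\end{equation}
The map $\mu_l\mapsto\supp\mu_l$ is a bijection onto the set of attractors in Smale's spectral decomposition of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Boundedness is shown at the end of Section \ref{sec:LY}. Part (1) is Lemma \ref{lem:ess} and part (2) follows from Lemmas \ref{lem:ess} and \ref{lem:per}. Part (3) consists of Lemmas \ref{lem:per}, \ref{lem:phys} and \ref{lem:att}.
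\end{proof}

\begin{rem}
In \cite{BL} the number $\max\{\lambda^{-1},\nu\}$ is called the essential spectral radius. Since \eqref{eq:anosov} remains true when $\lambda$ and $\nu$ are moved towards $1$, this can only mean an upper bound, and that is what \cite[Lemma 4.1]{BL} asserts. The ``spectral decomposition'' in their part (3) may be read as that of $\cL$ or as Smale's. The statement above covers both.
\end{rem}

\subsection{Foliations}\label{sec:fol}
\begin{defin}
A $d_s$-dimensional foliation $W$ of $M$, with $\cC^r$ foliation charts, is \emph{adapted} if its tangent planes $E_W(\xi)$ lie in $C(\xi)$.
\end{defin}

The norms of \cite{BL} are suprema over adapted foliations, so their definition presupposes that one exists. We make the same assumption.

Let $W$ be adapted. In a chart, $E_W$ is the graph $x=Uy$ of a $\cC^{r-1}$ matrix function $U$ with $\|U\|\le1$. Put
\[
Y_j=\partial_{y_j}+\sum_kU_{kj}\partial_{x_k},\qquad H_j=\dv_0Y_j,\qquad Q(x,y)=(x-Uy,0).
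\]
The fields $Y_j$ span $E_W$, and $Q$ is the projection along $E_W$ onto the horizontal space. The $Y_j$ commute, because their brackets are both horizontal and tangent to $W$. For small $s\in\bR^{d_s}$ let $\tau_s$ be the time-one map of $\sum_js_jY_j$. It moves points by at most $\Const|s|$, and
\begin{equation}\label{eq:flow}
Y^\alpha(f\circ\tau_s)=(Y^\alpha f)\circ\tau_s=\partial_s^\alpha(f\circ\tau_s).
\end{equation}
We write $|Y^kf|=\max_{|\alpha|=k}|Y^\alpha f|$, and $[f]^W_k$ for the supremum of this quantity over all charts and points. Objects attached to a second foliation $W'$ carry a prime.

\begin{lem}\label{lem:hyp}
If $W$ is adapted and $n\ge1$, then $W'=T^{-n}W$ is adapted and
\[
\|DT^n|_{E_{W'}}\|\le\Const\nu^n,\qquad\|Q'(DT^n)^{-1}\|\le\Const\lambda^{-n}.
\]
\end{lem}
\begin{proof}
The first two claims are immediate from the invariance of the cones and \eqref{eq:anosov}. For the last, write $(DT^n)^{-1}v=u+e$ with $u$ horizontal and $e\in E_{W'}$. We may assume $u\ne0$. Then $v=DT^nu+DT^ne$, where $DT^nu\in DT(C^c)$ and $DT^ne\in E_W\subset C$. The bound on the angle gives $\|DT^nu\|\le\Const\|v\|$, hence $\|u\|\le\Const\lambda^{-n}\|v\|$.
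\end{proof}

\begin{defin}\label{def:bounded}
A family of adapted foliations is \emph{bounded} if the numbers $[U]^W_k$, $1\le k\le r-1$, and $[H]^W_k$, $0\le k\le r-2$, are bounded uniformly over the family. It is \emph{absorbing} if, for every bounded family $\cV$, it contains $T^{-n}\cV$ for all large $n$.
\end{defin}

Let $\operatorname{Diff}^r_\Lambda$ be the set of diffeomorphisms $R$ of $M$ such that $R$ and $R^{-1}$ have $\cC^r$ norm at most $\Lambda$ in the charts. The next lemma is proved in Appendix \ref{app:fol}.

\begin{lem}\label{lem:fol}
{\rm (i)} In Definition \ref{def:bounded} it is enough to check the bounds in one chart at each point.

{\rm (ii)} If $\cV$ is bounded, then the adapted foliations of the form $R^{-1}W$, with $W\in\cV$ and $R\in\operatorname{Diff}^r_\Lambda$, form a bounded family.

{\rm (iii)} There is a bounded absorbing family.
\end{lem}

In \cite{BL} the leaves are parametrised as $y\mapsto(F(x,y),y)$. In these coordinates $Y_j$ becomes $\partial_{y_j}$, $U$ becomes $\partial_yF$, and $H$ is the function called $H^F$ there. So the class $\cW^r_L$ of \cite[Definition 3]{BL} is given by the inequalities
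\[
|Y^kU|\le L^{k^2}\quad(1\le k\le r-1),\qquad|Y^kH|\le L^{(k+1)^2}\quad(0\le k\le r-2),
\]
imposed around each point in a chart chosen for that point. It is bounded by Lemma \ref{lem:fol}(i). Every bounded family lies in some $\cW^r_L$. By Lemma \ref{lem:fol}(iii), $\cW^r_L$ is therefore absorbing for all large $L$.

Fix any $L$ for which $\cW^r_L$ is absorbing,\footnote{This includes every $L$ allowed in \cite{BL}, where $L$ is chosen so that $T^{-n}\cW^r_{L_1}\subset\cW^r_{L_1/2}$ for all $L_1\ge L$ and $n\ge n_0$.} and set
\[
\cW=\bigcup_{n\ge0}T^{-n}\cW^r_L.
\]
All but finitely many terms of this union lie in $\cW^r_L$. Hence $\cW$ is bounded and absorbing, and $T^{-1}\cW\subset\cW$. It is not empty, since a single adapted foliation is a bounded family. Only these properties will be used. In \cite{BL} the map is replaced by a power so that $T^{-1}\cW^r_L\subset\cW^r_L$; under that convention $\cW=\cW^r_L$.

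\subsection{Test functions}
For $\delta\in(0,1]$ and $k\le r-1$ put
\[
\|\vf\|^W_k=\max_{0\le j\le k}\delta^j[\vf]^W_j.
\]
Vector fields are measured through their components in each chart. The chain and Leibniz rules give, for $W\in\cW$ and uniformly in $\delta$,
\begin{equation}\label{eq:prod}
\|\vf\|^W_k\le\Const\|\vf\|_{\cC^k},\qquad\|\vf\psi\|^W_k\le\Const\|\vf\|^W_k\|\psi\|^W_k.
\end{equation}
The following lemma is also proved in Appendix \ref{app:fol}.

\begin{lem}\label{lem:test}
Let $1\le k\le r-1$. For $W\in\cW$ and $n\ge1$,
\begin{equation}\label{eq:test}
[\vf\circ T^n]^{T^{-n}W}_k\le\Const\nu^{kn}[\vf]^W_k+C_n\max_{0<j<k}[\vf]^W_j.
\end{equation}
If $W$ belongs to a bounded family $\cV$, $R\in\operatorname{Diff}^r_\Lambda$, and $R^{-1}W$ is adapted, then
\begin{equation}\label{eq:crude}
\|\vf\circ R\|^{R^{-1}W}_k\le C_{\cV,\Lambda}\|\vf\|^W_k.
\end{equation}
Both estimates hold point by point, for any choice of charts at a point and at its image.
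\end{lem}

Taking $R$ to be the identity, we see that $\|\cdot\|^W_k$ may be estimated in one chart at each point, at the cost of a factor independent of $\delta$. This also holds for vector fields, whose components change by $\cC^{r-1}$ matrices. We use this fact freely.

\subsection{The norms}\label{sec:norms}
For $h\in\cC^1(M,\bC)$, $k\le r-1$ and $a>0$ define
\[
\begin{split}
\|h\|_{0,k}&=\sup\Big\{\Big|\int h\vf\Big|\;:\;W\in\cW,\ \vf\in\cC^k,\ \|\vf\|^W_k\le1\Big\},\\
\|h\|^*_{1,q}&=\sup\Big\{\Big|\int h\dv v\Big|\;:\;W\in\cW,\ v\in\cC^{q+1},\ \|v\|^W_{q+1}\le1\Big\},\\
\|h\|^-_{1,q}&=a\|h\|_{0,q}+\|h\|^*_{1,q},
\end{split}
\]
where $v$ is a complex vector field. The space $\cB^{0,q}$ is the completion of $\cC^1$ for $\|\cdot\|_{0,q}$. The space $\cB^{1,q}$ consists of the $h\in\cB^{0,q}$ for which
\begin{equation}\label{eq:relax}
\|h\|_{1,q}=\inf\Big\{\liminf_{k\to\infty}\|h_k\|^-_{1,q}\;:\;h_k\in\cC^1,\ \|h_k-h\|_{0,q}\to0\Big\}
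\end{equation}
is finite. It is complete, because $\|\cdot\|_{1,q}$ is lower semicontinuous on $\cB^{0,q}$ and dominates $a\|\cdot\|_{0,q}$. All choices of $\delta$ and $a$ give equivalent norms. Unless we say otherwise, $\delta=a=1$.

\begin{rem}
These are the spaces of \cite{BL}, complexified. The test norms used there are weighted sums of the same derivatives, taken in selected charts, so they are equivalent to ours uniformly in $W$. The $\bC^d$-valued test functions are vector fields read in the charts. Their divergence is an average of the Euclidean ones, and by \eqref{eq:div0} it differs from $\dv v$ by a fixed $\cC^{r-2}$ one-form applied to $v$. Since $q\le r-2$, this changes $\|h\|^*_{1,q}$ by at most $\Const\|h\|_{0,q}$.
\end{rem}

By \eqref{eq:prod}, the pairing $h(\vf)=\int h\vf$ extends continuously to $\cB^{0,q}\times\cC^q$. The formula for $\|h\|_{0,q}$ remains valid on the completion. Thus $\cB^{0,q}$ embeds injectively in $(\cC^q)'$, and we regard its elements as distributions.

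Multiplication by $g\in\cC^r$ is bounded for $\|\cdot\|_{0,q}$ and $\|\cdot\|^-_{1,q}$, by \eqref{eq:prod} and the identity $g\dv v=\dv(gv)-v(g)$. So it preserves $\cB^{1,q}$.

\section{A Lasota--Yorke inequality}\label{sec:LY}
We begin by smoothing along the leaves. Let $j_\ve$ denote a standard mollifier supported in the ball of radius $\ve$, in the relevant dimension.

\begin{lem}\label{lem:app}
Let $W\in\cW$ and $\vf\in\cC^r$ with $\|\vf\|^W_q\le1$. For $0<\ve\le\Const^{-1}$ there is $\vf_\ve\in\cC^{r-1}$ with
\[
\|\vf_\ve\|^W_q\le\Const,\qquad\|\vf-\vf_\ve\|^W_{q-1}\le\Const\delta^{-1}\ve,\qquad\|\vf_\ve\|^W_{q+1}\le\Const\ve^{-1}.
\]
\end{lem}
\begin{proof}
Put $\vf_\ve=\sum_i\int(\vartheta_i\vf)\circ\tau_s\;j_\ve(s)\,ds$, where the $i$-th term is defined and estimated in the $i$-th chart. By \eqref{eq:flow}, the averaging commutes with $Y^\alpha$. This gives the first bound. The second follows from the mean value theorem in $s$. For the third, move one derivative onto $j_\ve$ by integrating by parts in $s$.
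\end{proof}

\begin{prop}\label{prop:LY}
For each $n\ge1$ there is a choice of $\delta$ such that, for all $h\in\cC^1$,
\begin{align}
\|\cL^nh\|_{0,q}&\le\max\{1,\Const\nu^n\}\|h\|_{0,q},\label{eq:LY0}\\
\|\cL^nh\|^*_{1,q}&\le\Const\lambda^{-n}\|h\|^*_{1,q}+C_n\|h\|_{0,q},\label{eq:LYu}\\
\|\cL^nh\|_{0,q}&\le\Const\nu^{qn}\|h\|_{0,q}+C_n\|\cL^nh\|_{0,q+1}.\label{eq:LYs}
\end{align}
\end{prop}
\begin{proof}
Let $W\in\cW$ and $W'=T^{-n}W\in\cW$. By \eqref{eq:test},
\[
\|\vf\circ T^n\|^{W'}_q\le\max\{1,\Const\nu^n+C_n\delta\}\|\vf\|^W_q.
\]
This gives \eqref{eq:LY0} for all small $\delta$.

Next let $\|v\|^W_{q+1}\le1$, and let $w=(DT^n)^{-1}\,v\circ T^n$ be the pull-back of $v$. The change of variables formula for the divergence reads
\begin{equation}\label{eq:pull}
(\dv v)\circ T^n=\dv w+w(\log J_n).
\end{equation}
In the $i$-th chart $w=Q'_iw+\sum_jw_jY'_j$, where $w_j$ is the $y_j$-component of $w$. Put $u=\sum_i\vartheta_iQ'_iw$. By \eqref{eq:pull} and \eqref{eq:div0}, $(\dv v)\circ T^n=\dv u+\psi$ with
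\[
\psi=w(\log J_n)+\sum_{i,j}\Big(Y'_j(\vartheta_iw_j)+\vartheta_iw_j\,(H'_j+Y'_j\log\rho_i)\Big),
\]
the terms of index $i$ being computed in the $i$-th chart.

In charts at a point and at its image, $u=G\cdot v\circ T^n$ with $G=\sum_i\vartheta_iQ'_i(DT^n)^{-1}$. Lemma \ref{lem:hyp} gives $\|G\|\le\Const\lambda^{-n}$. Since $\cW$ is bounded, $|(Y')^kG|\le C_n$ for $k\le r-1$. The Leibniz rule and \eqref{eq:test} then give, for $k\le q+1$,
\[
[u]^{W'}_k\le\Const\lambda^{-n}[v]^W_k+C_n\max_{0\le j<k}[v]^W_j.
\]
Hence $\|u\|^{W'}_{q+1}\le\Const\lambda^{-n}+C_n\delta$. Fix $\delta$, depending only on $n$, so small that $C_n\delta\le\lambda^{-n}$ and \eqref{eq:LY0} holds.

The formula for $\psi$ contains one derivative of $w$, and it is taken along $W'$. The functions $H'$, $D\log J_n$ and $D\log\rho_i$ are $\cC^{r-2}$, and their derivatives along $W'$ up to that order are bounded by $C_n$. As $q\le r-2$, we get $\psi\in\cC^q$ and $\|\psi\|^{W'}_q\le C_n$. Now \eqref{eq:LYu} follows from
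\[
\int\cL^nh\,\dv v=\int h\dv u+\int h\psi.
\]

Finally let $\|\vf\|^W_q\le1$. By density we may assume $\vf\in\cC^r$. Lemma \ref{lem:app} and \eqref{eq:test} give
\[
\|(\vf-\vf_\ve)\circ T^n\|^{W'}_q\le\Const\nu^{qn}+C_n\ve.
\]
Choose $\ve$ with $C_n\ve\le\nu^{qn}$. Then \eqref{eq:LYs} follows from
\[
\int\vf\,\cL^nh=\int h\,(\vf-\vf_\ve)\circ T^n+\int\vf_\ve\,\cL^nh.\qedhere
\]
\end{proof}

By \eqref{eq:LY0}, $\cL$ extends to a bounded operator on $\cB^{0,q}$, with $(\cL h)(\vf)=h(\vf\circ T)$. Moreover some power of $\cL$ has norm at most one for one of the equivalent norms. Hence, for any fixed $\delta$,
\begin{equation}\label{eq:power}
\sup_{n\ge0}\|\cL^n\|_{\cB^{0,q}\to\cB^{0,q}}<\infty.
\end{equation}
Given $n$, take $\delta$ as in the proposition and $a=C_n\sigma^{-n}$, with $C_n$ from \eqref{eq:LYu}. Adding \eqref{eq:LYu} to $a$ times \eqref{eq:LYs}, and passing to the limit in \eqref{eq:relax}, we obtain
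\begin{equation}\label{eq:LY}
\|\cL^nh\|_{1,q}\le\Const\sigma^n\|h\|_{1,q}+C_n\|\cL^nh\|_{0,q+1}\qquad(h\in\cB^{1,q}).
\end{equation}
The norm here depends on $n$, but $\Const$ does not. Since $\|\cdot\|_{0,q+1}\le\|\cdot\|_{0,q}$, the case $n=1$ shows that $\cL$ is bounded on $\cB^{1,q}$.

\section{On the essential spectrum}\label{sec:ess}
We first show that the last term of \eqref{eq:LY} is compact.

\begin{lem}\label{lem:comp}
For all large $n$, the image under $\cL^n$ of the unit ball of $\cB^{1,q}$ is totally bounded for $\|\cdot\|_{0,q+1}$.
\end{lem}
\begin{proof}
In the $i$-th chart let $g_{i,\zeta}(z)=z+\chi_i(z)\zeta$, where $\chi_i$ is a smooth cut-off with compact support in $V_i$, equal to $1$ near $\supp\vartheta_i$. For small $\zeta\in\bR^d$ this is a diffeomorphism of $M$, $\cC^r$-close to the identity. Since $DT^{-1}C$ lies strictly inside $C$, there is $\ve_0>0$ such that the foliations $(T\circ g_{i,\zeta})^{-1}W$, with $W\in\cW$ and $|\zeta|\le\ve_0$, are adapted. By Lemma \ref{lem:fol}(ii) they form a bounded family $\cV$. Fix $n_1$ with $T^{-n_1}\cV\subset\cW$.

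Let $h\in\cC^1$, $W'\in\cV$, and let $v$ be a $\cC^{q+1}$ field with compact support in $V_i$. By \eqref{eq:div0} and \eqref{eq:pull},
\[
(\dv_0v)\circ T^{n_1}=\dv w+w(\log J_{n_1})-v(\log\rho_i)\circ T^{n_1},
\]
where $w$ is the pull-back of $v$. Estimating along $T^{-n_1}W'\in\cW$ by \eqref{eq:crude}, we get
\begin{equation}\label{eq:V}
\Big|\int\cL^{n_1}h\,\dv_0v\Big|\le\Const\|v\|^{W'}_{q+1}\|h\|^-_{1,q}.
\end{equation}

Now let $W\in\cW$ and $\|\vf\|^W_{q+1}\le1$, and put $\psi=\vartheta_i\cdot\vf\circ T$. If $\ve_0$ is small, the translate $\psi_\zeta=\psi(\cdot+\zeta)$ equals $\psi\circ g_{i,\zeta}$. By \eqref{eq:crude}, $\|\psi_\zeta\|^{W'}_{q+1}\le\Const$ for $W'=(T\circ g_{i,\zeta})^{-1}W\in\cV$. Since
\[
\psi_\zeta-\psi=\int_0^1\dv_0(\psi_{t\zeta}\,\zeta)\,dt,
\]
\eqref{eq:V} gives $|\int\cL^{n_1}h\,(\psi_\zeta-\psi)|\le\Const|\zeta|\,\|h\|^-_{1,q}$. For $\ve\le\ve_0$, the average $\int\psi_\zeta\,j_\ve(\zeta)\,d\zeta$ has $\cC^r$ norm at most $\Const\ve^{-r}$. Averaging over $\zeta$ and summing over $i$, we find
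\[
\|\cL^{n_1+1}h\|_{0,q+1}\le\Const\ve\|h\|^-_{1,q}+\Const\ve^{-r}\|h\|_{(\cC^r)'}.
\]
By \eqref{eq:relax} the same holds on $\cB^{1,q}$, with $\|h\|_{1,q}$ on the right.

The unit ball of $\cB^{1,q}$ is bounded in $(\cC^q)'$. The inclusion $\cC^r\subset\cC^q$ is compact, hence so is its adjoint, and the ball splits into finitely many sets of $(\cC^r)'$-diameter at most $\ve^{r+1}$. Their images under $\cL^{n_1+1}$ have $\|\cdot\|_{0,q+1}$-diameter at most $\Const\ve$. This proves the claim for $n=n_1+1$. It follows for larger $n$ because $\cL$ is bounded on $\cB^{1,q}$.
\end{proof}

The essential spectral radius of an operator is the least $\rho\ge0$ such that the spectrum outside the closed disc of radius $\rho$ consists of isolated eigenvalues of finite algebraic multiplicity. It is the same for equivalent norms. We use Nussbaum's formula \cite{Nu} in the following form: if the $n$-th power of the operator maps the unit ball into finitely many balls of radius $\rho$, then the essential spectral radius is at most $\rho^{1/n}$.

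\begin{lem}\label{lem:ess}
On $\cB^{1,q}$ the essential spectral radius of $\cL$ is at most $\sigma$, the spectral radius is $1$, and $1$ is an eigenvalue. For $|\gamma|=1$ let $\Pi_\gamma$ be the spectral projection at $\gamma$, with $\Pi_\gamma=0$ if $\gamma$ is not in the spectrum. Then
\begin{equation}\label{eq:cesaro}
\Big\|\frac1n\sum_{k=0}^{n-1}\gamma^{-k}\cL^kh-\Pi_\gamma h\Big\|_{1,q}\le\frac{C_\gamma}n\|h\|_{1,q}.
\end{equation}
\end{lem}
\begin{proof}
Take $n$ large and use the norm of \eqref{eq:LY}. By Lemma \ref{lem:comp}, the unit ball splits into finitely many sets on each of which $C_n\|\cL^n(h-h')\|_{0,q+1}\le\sigma^n$. By \eqref{eq:LY}, their images under $\cL^n$ have diameter at most $\Const\sigma^n$. So the essential spectral radius is at most $\Const^{1/n}\sigma$, and we let $n\to\infty$.

By \eqref{eq:power} there is no eigenvalue of modulus greater than one and no nontrivial Jordan block on the unit circle. Thus $\cL$ is the direct sum of the finite sum $\sum_{|\gamma|=1}\gamma\Pi_\gamma$ and an operator of spectral radius less than one. Summing geometric series gives \eqref{eq:cesaro}. Finally $\int\cL^k1=1$ for all $k$, so $\Pi_11\neq0$.
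\end{proof}

\section{On the peripheral spectrum}\label{sec:per}
By \eqref{eq:cesaro}, for $h\in\cC^1$ and $\vf\in\cC^q$,
\begin{equation}\label{eq:mean}
(\Pi_1h)(\vf)=\lim_{n\to\infty}\int h\,\cA_n\vf.
\end{equation}
Taking $h=1$ shows that $h_*$ is an invariant probability measure, which we call $\mu$. By approximation, $\mu(\vf)=\lim_n\int\cA_n\vf$ for all $\vf\in\cC^0$. In particular $\mu$ does not depend on $q$.

\begin{lem}\label{lem:per}
The measure $\mu$ has finitely many ergodic components $\mu_1,\dots,\mu_N$, and they form a basis of the range of $\Pi_1$. The spectrum of $\cL$ on the unit circle is a union of $N$ finite groups.
\end{lem}
\begin{proof}
For $|\gamma|=1$ let $\cE_\gamma=\{f\in L^2(\mu):f\circ T^{-1}=\gamma f\}$. We claim that
\begin{equation}\label{eq:koopman}
\Pi_\gamma\cB^{1,q}=\{f\mu\;:\;f\in\cE_\gamma\}.
\end{equation}
By \eqref{eq:power} and \eqref{eq:cesaro}, $\Pi_\gamma$ is continuous for $\|\cdot\|_{0,q}$. It has finite rank and $\cC^1$ is dense for that norm, so $\Pi_\gamma\cB^{1,q}=\Pi_\gamma\cC^1$. For $h\in\cC^1$, \eqref{eq:cesaro} gives $|(\Pi_\gamma h)(\vf)|\le\|h\|_{\cC^0}\,\mu(|\vf|)$. Hence $\Pi_\gamma h=f\mu$ with $f\in L^\infty(\mu)$. As $\cL(f\mu)=(f\circ T^{-1})\mu$, we have $f\in\cE_\gamma$.

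Conversely, let $P_\gamma$ be the orthogonal projection onto $\cE_\gamma$. If $g\in\cC^r$, then $g\mu\in\cB^{1,q}$, and von Neumann's ergodic theorem gives $\Pi_\gamma(g\mu)=(P_\gamma g)\mu$. So $P_\gamma\cC^r$ is finite dimensional. It is dense in $\cE_\gamma$, hence equal to it. This proves \eqref{eq:koopman}.

Since $\cE_1$ is finite dimensional, the invariant $\sigma$-algebra of $\mu$ consists of finitely many atoms. The normalised restrictions $\mu_l$ of $\mu$ to the atoms are ergodic, and by \eqref{eq:koopman} they form a basis of the range of $\Pi_1$. Again by \eqref{eq:koopman}, $\gamma$ is in the spectrum of $\cL$ exactly when it is an eigenvalue of $f\mapsto f\circ T^{-1}$ on some $L^2(\mu_l)$. For an ergodic measure the eigenfunctions have constant modulus, so they can be multiplied and divided, and the eigenvalues form a group. These groups are finite by Lemma \ref{lem:ess}.
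\end{proof}

Birkhoff's theorem says that the basins $B_l$ of the $\mu_l$ cover $\mu$-almost every point. We now transfer this statement to $\omega$.

\begin{lem}\label{lem:phys}
We have $\omega(B_1\cup\dots\cup B_N)=1$, and \eqref{eq:Pi} holds. The physical measures are exactly $\mu_1,\dots,\mu_N$.
\end{lem}
\begin{proof}
Apply \eqref{eq:cesaro} with $q=1$, $\gamma=1$ and $h=1$. If $\psi\in\cC^1$ and $\|\psi\|^W_1\le\Const$ for some $W\in\cW$, we get
\begin{equation}\label{eq:transfer}
\Big|\int\cA_n\psi\,d\omega-\int\psi\,d\mu\Big|\le\frac{\Const}n\qquad(n\ge1).
\end{equation}
With the constant fixed, this inequality is preserved by bounded pointwise limits in $\psi$.

Choose real functions $\vf_j$, with $\|\vf_j\|_{\cC^1}\le1$, that span a dense subspace of $\cC^0$. Put
\[
\psi_{I,k,K}=\min_l\ \max_{j\le I}\ \max_{k\le m\le K}|\cA_m\vf_j-\mu_l(\vf_j)|.
\]
Fix $W\in\cW$. For first derivatives the last term of \eqref{eq:test} is absent, so $\|\cA_m\vf_j\|_1^{T^{-K}W}\le\Const$ for all $m\le K$. Now $\psi_{I,k,K}$ is a function $\Theta$ of finitely many of the $\cA_m\vf_j$, and $\Theta$ is $1$-Lipschitz for the maximum norm. The mollifications $\Theta_\ve$ converge uniformly and satisfy $\sum_i|\partial_i\Theta_\ve|\le1$. So $\psi_{I,k,K}$ is a uniform limit of $\cC^1$ functions with $\|\cdot\|_1^{T^{-K}W}\le\Const$. It therefore satisfies \eqref{eq:transfer}, with a constant independent of $I,k,K$. Letting $K$, then $k$, then $I$ tend to infinity, we obtain \eqref{eq:transfer} for
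\[
\psi=\min_l\ \sup_j\ \limsup_{m\to\infty}|\cA_m\vf_j-\mu_l(\vf_j)|.
\]
This function is invariant, so $\cA_n\psi=\psi$, and $\int\psi\,d\omega=\int\psi\,d\mu$. It is nonnegative and vanishes exactly on $\bigcup_lB_l$. By Birkhoff's theorem $\int\psi\,d\mu=0$. Hence $\omega(\bigcup_lB_l)=1$.

Basins of distinct measures are disjoint. So \eqref{eq:mean} and dominated convergence give \eqref{eq:Pi}, and no measure other than the $\mu_l$ is physical. Taking $h=1$ shows that $\omega(B_l)$ is the weight of $\mu_l$ in $\mu$, which is positive.
\end{proof}

\appendix

\section{Foliations: the chain rule}\label{app:fol}
Lemmas \ref{lem:fol} and \ref{lem:test} come from one computation. List the quantities of Definition \ref{def:bounded}, at a given point and in a given chart, as
\[
m_k=|Y^kU|\quad(1\le k\le r-1),\qquad m_{r+k}=|Y^kH|\quad(0\le k\le r-2).
\]
Let $R\in\operatorname{Diff}^r_\Lambda$, and suppose that $W$ and $W'=R^{-1}W$ are adapted. Choose any charts at a point $\xi'$ and at $\xi=R\xi'$. Primed quantities are evaluated at $\xi'$ and the others at $\xi$. Put
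\[
\kappa_s=\|D_{\xi'}R|_{E_{W'}}\|,\qquad\kappa_u=\|Q'(D_{\xi'}R)^{-1}\|.
\]
In the next lemma $\Const$ depends only on $r$, the atlas and the metric.

\begin{lem}\label{lem:chain}
There is an increasing function $\Phi_\Lambda\ge0$, independent of $W$, $R$, the point and the charts, such that
\begin{equation}\label{eq:chainf}
|(Y')^k(f\circ R)|\le\Const\kappa_s^k|Y^kf|+\Phi_\Lambda\big(\max_{j<k}m_j\big)\max_{0<j<k}|Y^jf|
\end{equation}
for $1\le k\le r-1$ and $f\in\cC^k$, and
\begin{equation}\label{eq:chainm}
m'_k\le\Const(1+\kappa_u)(\kappa_s+\kappa_s^r)\,m_k+\Phi_\Lambda\big(\max_{j<k}m_j\big)
\end{equation}
for $1\le k\le 2r-2$.
\end{lem}
\begin{proof}
Identify neighbourhoods of $\xi'$ and $\xi$ by $R$, so that we have one foliation seen in two systems of coordinates. Write $\cO_k$ for any quantity bounded in terms of $\Lambda$ and of an upper bound for $m_1,\dots,m_{k-1}$. Let $S_{11},S_{12},S_{21},S_{22}$ be the blocks of $D(R^{-1})$. This matrix maps the graph of $U$ onto that of $U'$. Hence $A=(S_{21}U+S_{22})^{-1}$ exists, and
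\begin{equation}\label{eq:mobius}
U'=(S_{11}U+S_{12})A,\qquad Y'_j=\sum_lA_{lj}Y_l.
\end{equation}
Here $A$ is the matrix of $DR|_{E_{W'}}$, so $\|A\|\le\Const\kappa_s\le C_\Lambda$. The blocks are $\cC^{r-1}$ and $\|U\|\le1$. By the chain rule, $|Y^kA|$ and $|Y^kU'|$ are $\cO_{k+1}$ for $k\le r-1$.

Let $|\alpha|=k\le r-1$, and expand $(Y')^\alpha$ by the second formula in \eqref{eq:mobius}. The derivatives $Y^\beta$ of order $k$ are multiplied by products of $k$ entries of $A$. Those with $0<|\beta|<k$ have coefficients $\cO_k$. This is \eqref{eq:chainf}.

Next apply $Y^\alpha$ to the identity $U'(S_{21}U+S_{22})=S_{11}U+S_{12}$. This gives
\[
Y^\alpha U'=(S_{11}-U'S_{21})(Y^\alpha U)A+\cO_k.
\]
The matrix $S_{11}-U'S_{21}$ is the restriction of $Q'(DR)^{-1}$ to the horizontal space, so its norm is at most $\Const\kappa_u$. Now \eqref{eq:chainf}, applied to the entries of $U'$, gives $m'_k\le\Const\kappa_u\kappa_s^{k+1}m_k+\cO_k$.

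Finally, the two Euclidean volumes differ by the $\cC^{r-1}$ factor $J=|\det D(R^{-1})|$. Taking the divergence in \eqref{eq:mobius} gives
\[
H'_j=\sum_l\big(A_{lj}H_l+Y_lA_{lj}+A_{lj}Y_l\log J\big).
\]
For $|\alpha|=k\le r-2$ it follows that $Y^\alpha H'_j=\sum_lA_{lj}Y^\alpha H_l+\cO_{r+k}$, because $A$ and $J$ are differentiated at most $r-1$ times. Using \eqref{eq:chainf} when $k\ge1$, we get $m'_{r+k}\le\Const\kappa_s^{k+1}m_{r+k}+\cO_{r+k}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fol}]
Since $\kappa_s,\kappa_u\le C_\Lambda$, \eqref{eq:chainm} gives (ii). With $R$ the identity it gives (i).

For (iii), use Lemma \ref{lem:hyp} to fix $p$ such that, for $R=T^p$, the coefficient of $m_k$ in \eqref{eq:chainm} is at most $\frac12$. Let $\Phi$ be the corresponding function $\Phi_\Lambda$, and let $\bar m_k(W)$ be the supremum of $m_k$ over points and charts. Then, for every adapted $W$,
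\[
\bar m_k(T^{-p}W)\le\tfrac12\,\bar m_k(W)+\Phi\big(\max_{j<k}\bar m_j(W)\big).
\]
Define recursively $M_k=1+2\Phi(\max_{j<k}M_j)$, and let $\cW_0$ be the family of adapted foliations with $\bar m_k\le M_k$ for all $k$.

Let $\cV$ be bounded; then each $T^{-pn}\cV$ is bounded by (ii). Suppose that $\bar m_j\le M_j$ on $T^{-pn}\cV$ for all $j<k$ and all large $n$. From then on, each step at least halves the excess of $\bar m_k$ over $M_k-1$. So $\bar m_k\le M_k$ on $T^{-pn}\cV$ for all large $n$. By induction on $k$, $T^{-pn}\cV\subset\cW_0$ for all large $n$. Hence the bounded family $\bigcup_{0\le j<p}T^{-j}\cW_0$ is absorbing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Both estimates follow from \eqref{eq:chainf}. For \eqref{eq:test}, Lemma \ref{lem:hyp} gives $\kappa_s\le\Const\nu^n$. For \eqref{eq:crude}, use $\kappa_s\le C_\Lambda$ and $\delta\le1$.
\end{proof}

\section{Attractors}\label{app:att}
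Here we prove the last sentence of Theorem \ref{thm:main}; nothing above depends on it. The statement is classical \cite{Bo}, and the argument is in the manner of Hopf and of \cite{PS}. We use two textbook facts \cite{KH, Bo}.

\emph{Invariant manifolds.} Let $D(\xi)$ be the open ball of a small fixed radius about $\xi$ in its unstable manifold. These discs are uniformly $\cC^2$, depend continuously on $\xi$ in the $\cC^1$ topology, and are contracted exponentially by $T^{-n}$. There is $\ve_1>0$ such that every point $\xi'$ within $\ve_1$ of $\xi$ satisfies $d(T^n\xi',T^np)\le\Const\nu^n$, for some $p\in D(\xi)$ and all $n\ge0$.

\emph{Smale's decomposition.} The nonwandering set is a finite disjoint union of compact invariant sets, the basic sets. Each is the forward limit set of one of its points.

A basic set is an \emph{attractor} if it has a neighbourhood whose forward iterates converge to it uniformly. We write $\vol$ for the volume along unstable manifolds. Call a Borel set \emph{saturated} if, together with $\xi$, it contains every $\xi'$ with $d(T^n\xi,T^n\xi')\to0$. Basins and their complements are saturated. As observed in \cite{BL}, a bound on $H$ yields absolute continuity. We need the following form of it.

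\begin{lem}\label{lem:ac}
Each $\xi$ has an open neighbourhood $O(\xi)$ such that, if $Z$ is saturated and $\vol(Z\cap D(\xi))=0$, then $\omega(Z\cap O(\xi))=0$.
\end{lem}
\begin{proof}
Work in a chart. Take a small closed disc $D\subset D(\xi)$ centred at $\xi$ and a small ball $\Delta\subset\bR^{d_s}$ centred at $0$. For $W\in\cW$ define $\Psi_W(p,s)=\tau_s(p)$ on $D\times\Delta$. The map $\tau_s$ preserves the $Y_j$, and $|\det D\tau_s|\le\Const$ by Liouville's formula and the bound on $H$. So the Jacobian of $\Psi_W$ is at most $\Const$. The leaves have bounded curvature and are uniformly transverse to $D$. So the image of $\Psi_W$ contains an open neighbourhood $O(\xi)$ of $\xi$ independent of $W$.

Fix $W\in\cW$ and a relatively open set $G\subset D$ containing $Z\cap D$. Given $\xi'\in Z\cap O(\xi)$, write $\xi'=\Psi_{T^{-n}W}(p_n,s_n)$. Lemma \ref{lem:hyp} gives $d(T^k\xi',T^kp_n)\le\Const\nu^k$ for $k\le n$. Every limit point of $(p_n)$ therefore lies in $Z\cap D$, and $p_n\in G$ for large $n$. By Fatou's lemma,
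\[
\omega(Z\cap O(\xi))\le\liminf_{n\to\infty}\omega\big(\Psi_{T^{-n}W}(G\times\Delta)\big)\le\Const\vol(G),
\]
and $\vol(G)$ can be taken arbitrarily small.
\end{proof}

\begin{lem}\label{lem:att}
The sets $\Omega_l=\supp\mu_l$ are distinct, and they are exactly the attractors.
\end{lem}
\begin{proof}
Since $\omega(B_l)>0$, Lemma \ref{lem:ac} provides a compact set $K\subset B_l$, contained in an unstable disc, with $\vol(K)>0$. Put $D_n(p)=T^{-n}D(T^np)$, and let $J^u_n$ be the Jacobian of $T^n$ along unstable manifolds. As $\log J^u_1$ is uniformly Lipschitz along them, $J^u_n$ varies by a bounded factor on $D_n(p)$. Hence $J^u_n(p)\vol(D_n(p))\le\Const$.

For continuous $\vf\ge0$, the function $\tilde\vf(\xi)=\int_{D(\xi)}\vf\,d\vol$ is continuous. Since $p\in D_n(\xi)$ if and only if $\xi\in D_n(p)$, Fubini's theorem gives
\[
\begin{split}
\int_K\tilde\vf\circ T^n\,d\vol&=\int\vf(T^np)\,J^u_n(p)\vol(K\cap D_n(p))\,d\vol(p)\\
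&\le\Const\int_{K_n}\vf\circ T^n\,d\vol,
\end{split}
\]
where $K_n=\bigcup_{\xi\in K}D_n(\xi)$. As $K$ is compact, $\vol(K_n\setminus K)\to0$. Averaging over $n$ and using $K\subset B_l$, we get $\mu_l(\tilde\vf)\le\Const\mu_l(\vf)$. Therefore
\[
\int\vol(D(\xi)\cap Z)\,d\mu_l(\xi)\le\Const\mu_l(Z)
\]
for every Borel set $Z$. In particular,
\begin{equation}\label{eq:typical}
\vol\big(D(\xi)\setminus(B_l\cap\Omega_l)\big)=0\quad\text{for $\mu_l$-almost every }\xi.
\end{equation}

Such points $\xi$ are dense in the closed set $\Omega_l$, so $D(\xi)\subset\Omega_l$ for all $\xi\in\Omega_l$. The iterates of the $\ve_1$-neighbourhood of $\Omega_l$ thus converge uniformly to $\Omega_l$. The ergodic measure $\mu_l$ is carried by one basic set. An orbit whose limit set is that basic set enters this neighbourhood, so the basic set equals $\Omega_l$. Hence $\Omega_l$ is an attractor.

Conversely, an attracted neighbourhood of an attractor meets some $B_l$, by Lemma \ref{lem:phys}. The attractor then contains $\Omega_l$, and so equals it.

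Finally suppose that $\Omega_k=\Omega_l$ with $k\ne l$. By \eqref{eq:typical} and Lemma \ref{lem:ac}, there is $\xi\in\Omega_l$ such that $Z=O(\xi)\setminus B_l$ has zero volume. Since $\mu_k(O(\xi))>0$, every orbit in $B_k$ visits $O(\xi)$, and it never meets $B_l$. So $B_k\subset\bigcup_nT^{-n}Z$, which contradicts $\omega(B_k)>0$.
\end{proof}

\begin{thebibliography}{BKL}

\bibitem[BL]{BL} W. Bahsoun, C. Liverani, \emph{Anosov diffeomorphisms, anisotropic BV spaces and regularity of foliations}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 2431--2467; arXiv:2003.06811.

\bibitem[BLS]{BLS} W. Bahsoun, C. Liverani, F. M. S\'elley, \emph{Globally coupled Anosov diffeomorphisms: statistical properties}, Comm. Math. Phys. \textbf{400} (2023); arXiv:2208.02517.

\bibitem[Ba]{Ba} V. Baladi, \emph{Dynamical zeta functions and dynamical determinants for hyperbolic maps}, Springer, 2018.

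\bibitem[BG]{BG} V. Baladi, S. Gou\"ezel, \emph{Banach spaces for piecewise cone-hyperbolic maps}, J. Mod. Dyn. \textbf{4} (2010), 91--137.

\bibitem[BT]{BT} V. Baladi, M. Tsujii, \emph{Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier \textbf{57} (2007), 127--154.

\bibitem[BKL]{BKL} M. Blank, G. Keller, C. Liverani, \emph{Ruelle--Perron--Frobenius spectrum for Anosov maps}, Nonlinearity \textbf{15} (2002), 1905--1973.

\bibitem[Bo]{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[DL]{DL} M. F. Demers, C. Liverani, \emph{Stability of statistical properties in two-dimensional piecewise hyperbolic maps}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4777--4814.

\bibitem[FRS]{FRS} F. Faure, N. Roy, J. Sj\"ostrand, \emph{Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. \textbf{1} (2008), 35--81.

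\bibitem[GL]{GL} S. Gou\"ezel, C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 189--217.

\bibitem[He]{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

\bibitem[HP]{HP} M. W. Hirsch, C. C. Pugh, \emph{Stable manifolds and hyperbolic sets}, in: Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 133--163.

\bibitem[J]{J} J.-L. Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana \textbf{4} (1988), 187--193.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Nu]{Nu} R. D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. \textbf{37} (1970), 473--478.

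\bibitem[PS]{PS} Ya. B. Pesin, Ya. G. Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 417--438.

\end{thebibliography}

\end{document}
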